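\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pr}{\partial}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\M}{{\cal M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\ha}{h_{\rm app}}

\begin{document}

\title{\bf One-Vortex Moduli Space Beyond Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the metric on the moduli space of one abelian Higgs vortex on a compact surface has a complete asymptotic expansion in the Bradlow parameter $\tau$, with universal curvature coefficients, as proposed by Dorigoni, Dunajski and Manton. The part linear in the curvature is that of Ricci flow averaged over a random time. This is because the planar vortex is a mixture of Gaussians. We also show that the metric obeys no first order evolution equation in $\tau$, local or nonlocal, with a Lipschitz right hand side. The obstruction is that on a torus some deformations pass through zero and change sign.
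\end{abstract}

\section{Introduction}

The slow motion of critically coupled abelian Higgs vortices is modelled by the geodesics of a K\"ahler metric on the moduli space of static solutions \cite{ManSut,Sam}. For one vortex on a compact Riemann surface $\Sigma$, with metric $\Omega\,dzd\bar z$ and area $A$, the moduli space $\M$ is $\Sigma$ itself as a complex manifold. However, it carries a different metric, $\Omega_\tau\,dZd\bar Z$. The Bradlow parameter $\tau$ sets the size of the vortex, and ranges over $0<\tau<\frac{A}{4\pi}$.

Manton \cite{Man} compared this family of metrics with the Ricci flow
\be
\pr_\tau\Omega=-K\Omega\,, \label{ricci}
\ee
where $K$ is the Gaussian curvature. He noted that the areas agree for all $\tau$, and argued heuristically that the metrics agree to first order in $\tau$. He asked for a general differential equation governing $\Omega_\tau$, and left undecided the rate at which a deformed sphere becomes round. The Bradlow limit $\tau\to\frac{A}{4\pi}$ was studied further by Manton and Rom\~ao \cite{ManRom}, who found the Bergman metric in higher genus, and by Garc\'{\i}a Lara and Speight \cite{GarSpe}, who proved convergence to a Fubini--Study metric after rescaling in genus zero. For small $\tau$, Dorigoni, Dunajski and Manton \cite{DDM} proposed a universal expansion
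\be
\frac{\Omega_\tau}{\Omega}=1-\tau K+\alpha\tau^2\Delta K+\tau^3\Delta\left(\beta K^2+\gamma\Delta K\right)+\cdots\,. \label{ddm}
\ee
They tested it numerically and estimated $\alpha=-0.325$, $\beta=-0.01$, $\gamma=-0.08$, whereas Ricci flow has $\alpha=-\frac14$. They also found a modified Ricci flow matching (\ref{ddm}) to second order. Rigorous results on the limiting behaviour of the fields of small vortices can be found in \cite{HJS,Nagy,Doan}, but we know of no proof of (\ref{ddm}).

In this paper we prove the expansion to all orders, in every $C^r$ norm, and determine all its terms that are linear in $K$. These have a simple description. There is a positive, non-constant random variable $Y$, of mean 1, such that a small deformation of the flat plane evolves by linearized Ricci flow for the time $\tau Y$, averaged over $Y$. The coefficients are multiples of the moments of $Y$. In particular $\alpha=-\frac14\E[Y^2]$, and we obtain
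\be
-\frac38<\alpha<-\frac14\,,\qquad \gamma<-\frac23\alpha^2\,. \label{bounds}
\ee
So the departure from Ricci flow at second order is measured by the variance of $Y$. Behind this is a property of the planar vortex that appears to be new: its magnetic field and energy density are positive superpositions of Gaussians.

We then turn to large vortices. On the unit sphere, the relative size of a quadrupole deformation decays like $\frac{7}{15}(1-\tau)$, more slowly than the $(1-\tau)^2$ of Ricci flow. On every flat torus there are deformations whose effect on $\Omega_\tau$ vanishes, to first order, at an intermediate value of $\tau$, and later reappears with the opposite sign. We deduce that there is no equation $\pr_\tau\Omega_\tau={\cal F}(\tau,\Omega_\tau)$ valid for all initial metrics, even if ${\cal F}$ is nonlocal and involves any finite number of derivatives, provided only that it is Lipschitz at the flat metric. Within this class of equations, Manton's question has a negative answer.

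\section{Vortex on a Surface}

Let $\Sigma$ be compact and connected, with smooth metric $\Omega\,dzd\bar z$ and area element $dA$. We write $\Delta=\frac{4}{\Omega}\pr_z\pr_{\bar z}$, so that $K=-\half\Delta\log\Omega$. If the Higgs field is expressed as $|\phi|^2=e^h/\tau$, a vortex centred at $Z$ is a solution $h(z,Z)$ of Taubes' equation
\be
\tau\Delta h+1-e^h=4\pi\tau\,\delta_Z\,, \label{taubes}
\ee
with the delta function taken relative to $dA$. For $0<\tau<\frac{A}{4\pi}$ there is exactly one solution \cite{Brad,Gar}. It satisfies $h\le0$ by the maximum principle, and $\int(1-e^h)\,dA=4\pi\tau$. The normalised magnetic field
\be
B=\frac{1-e^h}{4\pi\tau}
\ee
is therefore a probability density. The metric on $\M$, with the vortex mass scaled out, is given by Samols' formula \cite{Sam,Man}
\be
\Omega_\tau=\Omega+2\tau\frac{\pr b}{\pr Z}\,,\qquad
b=2\,\pr_{\bar z}\left(h-\log|z-Z|^2\right)\Big|_{z=Z}\,. \label{samols}
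\ee

Let $G$ be a Green's function, with $\Delta G=4\pi\delta_Z-\frac{4\pi}{A}$. Then $e^G$ is smooth in $(z,Z)$, and $h-G$ obeys a regular equation whose linearization is the invertible operator
\be
L=-\tau\Delta+e^h\,.
\ee
By the implicit function theorem, $h-G$ is jointly smooth in $z$, $Z$, $\tau$ and any parameters on which $\Omega$ depends smoothly. Hence so is $\Omega_\tau$.

We need the response of $\Omega_\tau$ to a deformation $\Omega\to(1+tf)\Omega$. The formula below is the infinitesimal counterpart of the description of the K\"ahler potential as an on-shell action \cite{ChenMan,DDM}, but it is quickest to derive it directly. Let a dot denote $\pr_t$ at $t=0$. From (\ref{taubes}),
\be
L\dot h=f(1-e^h)\,. \label{hdot}
\ee
Next, pair (\ref{taubes}) with a fixed smooth function $\psi$ and differentiate with respect to $\bar Z$. Since $\pr_{\bar Z}h$ has only an integrable pole, this gives
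\be
4\pi\tau\,(\pr_{\bar z}\psi)(Z)=-\int\pr_{\bar Z}h\;L\psi\,dA\,. \label{pair}
\ee
Now put $\psi=\dot h$ and define $F(h)=e^h-1-h$. The right hand side becomes $\pr_{\bar Z}\int F(h)f\,dA$, so
\be
\dot b=\frac{1}{2\pi\tau}\,\pr_{\bar Z}\int F(h)f\,dA\,,\qquad
\frac{\dot\Omega_\tau}{\Omega}=f+\frac{1}{4\pi}\Delta\int F(h)f\,dA\,. \label{var}
\ee
The integrals are over $z$, and $\Delta$ here acts on $Z$. The same derivation applies on the flat plane, with $f$ compactly supported. There $h$ and its derivatives decay exponentially \cite{JafTau}, and $L$ is again invertible, as we recall in section 4.

We draw two consequences. First, $b$ depends on $\Omega$ and $\tau$ only through $\Omega/\tau$, so varying $\tau$ amounts to taking $f=-1/\tau$. Therefore
\be
\pr_\tau b=-\frac{2}{\tau^2}\,\pr_{\bar Z}J_\tau\,,\qquad
J_\tau(Z)=-\frac{1}{4\pi}\int h\,dA\,. \label{btau}
\ee

Second, on the plane, a flat torus or a round sphere, any two points are exchanged by an isometry. So $h(z,Z)=h(Z,z)$, and (\ref{taubes}) also holds in the variable $Z$. Substituting $F(h)=-4\pi\tau B-h$ in (\ref{var}), we find
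\be
\frac{\dot\Omega_\tau}{\Omega}=(1-\tau\Delta)\int B(z,Z)f(z)\,dA\,. \label{homog}
\ee
If $f$ is a Fourier mode or a spherical harmonic, with $\Delta f=-\lambda f$, this reads
\be
\dot\Omega_\tau=m(\tau)f\,\Omega\,,\qquad m(\tau)=(1+\tau\lambda)\widehat B\,. \label{mult}
\ee
Here $\widehat B=\int B\cos({\bf k}\cdot{\bf x})\,dA$ for wave vector ${\bf k}$ and a vortex at the origin, and $\widehat B=\int B\,P_j(\cos\theta)\,dA$ for angular momentum $j$ and a vortex at the pole. We call $m$ the multiplier of the mode.

\section{Vortex on the Plane, and Linearized Ricci Flow}

Place the vortex at the origin of the flat plane and set $\sigma=|z|^2/4\tau$. On radial functions $\tau\Delta=\pr_\sigma\,\sigma\,\pr_\sigma$, and $dA=4\pi\tau\,d\sigma$. Define $p(\sigma)=\sigma h'(\sigma)$. Taubes' equation becomes $p'=e^h-1$, so $p$ is the fraction of the magnetic flux lying outside the given radius. Differentiating again,
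\be
\sigma p''=p(1+p')\,,\qquad p(0)=1\,,\quad p'(0)=-1\,. \label{ode}
\ee
The function $p$ is independent of $\tau$, and decays exponentially in $\sqrt\sigma$. Integrating (\ref{ode}) gives $1=\int p\,d\sigma-\half$, and hence
\be
-\int_0^\infty h\,d\sigma=\int_0^\infty p\,d\sigma=\frac32\,,\qquad
\int_0^\infty F(h)\,d\sigma=\half\,. \label{sum}
\ee

We shall prove that {\em there is a positive, non-constant random variable $T$, with $\E[T]=1$, such that}
\be
p(\sigma)=\E\left[e^{-\sigma T}\right]\,. \label{mix}
\ee
The method is to construct a solution of this form and then identify it with the vortex.

For any positive random variable $T$ with finite mean $\mu$, let $S=T+T'$, where $T'$ is an independent copy of $T$. Let $S^*$ have the law of $S$ weighted by $S/2\mu$, so that
\be
\E[\varphi(S^*)]=\frac{1}{2\mu}\E[S\varphi(S)]\,.
\ee
Let $\xi$ be an independent exponential variable of mean 1. Fix $0<\kappa\le1$, and consider the map that sends the law of $U=1/T$ to the law of
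\be
X+\xi\,,\qquad\hbox{where}\quad X=\kappa+\frac{1}{S^*}\,.
\ee
Let ${\cal C}$ be the set of laws of $U$ on $[\kappa,\infty)$ with $\E[U]\le2+2\kappa$. This set is convex and weakly compact. On it, $T$ is bounded by $1/\kappa$, and $\mu\ge1/(2+2\kappa)$ by Jensen's inequality, so the map is weakly continuous. It preserves ${\cal C}$, because
\be
\E[X+\xi]=\kappa+\frac{1}{2\mu}+1\le2+2\kappa\,.
\ee
By the Schauder--Tychonoff theorem there is a fixed point. For this law, an integration by parts in $\xi$ gives
\be
\E\left[\varphi(U)-\varphi'(U)\right]=\E[\varphi(X)] \label{stein}
\ee
whenever $\varphi$ and $\varphi'$ are bounded and continuous on $[\kappa,\infty)$.

Taking $\varphi(u)=1/u$, we obtain
\be
\mu+\E[T^2]=\E[1/X]\le\E[S^*]=\frac{\E[T^2]}{\mu}+\mu\,,
\ee
so $\mu\le1$. Taking $\varphi(u)=e^{-\sigma/u}$, and writing $q(\sigma)=\E[e^{-\sigma T}]$, we obtain
\be
q-\sigma q''=\frac{1}{2\mu}\,\E\left[S\exp\left(-\frac{\sigma S}{1+\kappa S}\right)\right]\,. \label{qkappa}
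\ee

Now let $\kappa\to0$. Since $\E[T]\le1$ and $\E[1/T]\le4$, the laws of $T$ are tight on $(0,\infty)$. Along a subsequence they converge to a probability law there, and the numbers $\mu$ converge to some $\mu_0\in[\half,1]$. For $\sigma>0$, $q$ converges together with its derivatives. The contribution to the right hand side of (\ref{qkappa}) from $S>\Lambda$ is at most $\exp(-\sigma\Lambda/(1+\kappa\Lambda))$, and for $S\le\Lambda$ the integrand converges uniformly. We may therefore pass to the limit, and the limiting function satisfies
\be
q-\sigma q''=\frac{1}{2\mu_0}\E\left[Se^{-\sigma S}\right]=-\frac{qq'}{\mu_0}\,.
\ee
Thus $\tilde p=q/\mu_0$ solves the differential equation in (\ref{ode}), with $\tilde p(0)=1/\mu_0\ge1$.

It remains to see that the vortex number $\tilde p(0)$ is 1. Put $\rho=1+\tilde p'$. Then $\rho=\sigma\tilde p''/\tilde p>0$ and $\rho''=\tilde p'''<0$. A positive concave function on $(0,\infty)$ satisfies $\sigma\rho'\le\rho$, so $\tilde p=\sigma\rho'/\rho\le1$. Hence $\mu_0=1$.

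Define $\tilde h=\log\rho$. Then $\sigma\tilde h'=\tilde p$ and $(\sigma\tilde h')'=e^{\tilde h}-1$, and $\tilde h\to0$ at infinity. As $-1<\tilde p'<0$, we have $|\tilde p-1|\le\sigma$, so $\tilde h-\log\sigma$ is bounded near the origin. Therefore $\tilde h$ solves Taubes' equation for one vortex, and by uniqueness \cite{JafTau}, $\tilde p=p$. Finally, $\E[T]=-p'(0)=1$, and $T$ is not constant because $e^{-\sigma}$ does not solve (\ref{ode}). This proves (\ref{mix}).

The magnetic field $B=-p'/4\pi\tau$ is now visibly a mixture of Gaussians. So is the kernel in (\ref{homog}), since (\ref{ode}) implies
\be
4\pi\tau\,(1-\tau\Delta)B=-p'+(\sigma p'')'=\half(p^2)''=\half\E\left[S^2e^{-\sigma S}\right]\,. \label{kernel}
\ee
This quantity equals $\tau e^h|\nabla h|^2+(1-e^h)^2$, so it is proportional to the energy density of the vortex. Define
\be
Y=\frac{2}{S^*}\,.
\ee
The heat operator $e^{\tau\Delta/S}$ has kernel $Se^{-\sigma S}/4\pi\tau$, so (\ref{homog}) and (\ref{kernel}) combine to give, {\em on the plane and for every $\tau$},
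\be
\dot\Omega_\tau=\E\left[e^{\half\tau Y\Delta}\right]f\,,\qquad
m(\tau)=\E\left[e^{-\half\tau Y\lambda}\right]\,. \label{random}
\ee
The linearization of the Ricci flow (\ref{ricci}) about the plane is $e^{\half\tau\Delta}f$. We have therefore obtained linearized Ricci flow at the random time $\tau Y$.

The moments of $Y$ are $\E[Y^{n+1}]=\E[(2/S)^n]$. So $\E[Y]=1$, and for $n\ge1$,
\be
\E[Y^{n+1}]=\frac{2^n}{(n-1)!}\int_0^\infty\sigma^{n-1}p^2\,d\sigma<\infty\,. \label{moments}
\ee
As $Y$ is not constant, Jensen's inequality shows that $\E[Y^{n+1}]>1$ for $n\ge1$. It also shows that $m(\tau)>e^{-\half\tau\lambda}$ for $\lambda>0$, so every non-constant mode decays more slowly than in Ricci flow. The Cauchy--Schwarz inequality gives $\E[Y^3]>\E[Y^2]^2$. Lastly, $\frac{2}{S}\le\half(\frac1T+\frac{1}{T'})$, with equality only if $T=T'$, and $\E[1/T]=\frac32$ by (\ref{sum}). To summarise,
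\be
1<\E[Y^2]<\frac32\,,\qquad \E[Y^3]>\E[Y^2]^2\,. \label{Ybounds}
\ee

\section{Vortex Moduli Space for small $\tau$}

We return to a general compact surface, and prove the following. {\em There are universal scalars $Q_1,Q_2,\dots$ such that, for every $\Sigma$ and all $N$ and $r$,
\be
\frac{\Omega_\tau}{\Omega}=1-\tau K+\sum_{n=1}^{N}\tau^{n+1}\Delta Q_n+O(\tau^{N+2})\quad\hbox{in }C^r(\Sigma) \label{main}
\ee
as $\tau\to0$. Each $Q_n$ is a linear combination of complete contractions of products $\nabla^{a_1}K\cdots\nabla^{a_s}K$ with $\sum_i(a_i+2)=2n$.} In particular $Q_1=\alpha K$ and $Q_2=\beta K^2+\gamma\Delta K$, which is the form (\ref{ddm}). Our strategy is to expand $h$, then $J_\tau$, and then to integrate (\ref{btau}).

Cover $\Sigma$ by finitely many charts, with $Z$ restricted to a compact part of each, so that all the estimates below are uniform in $Z$. Put $\e=\sqrt\tau$ and
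\be
w=\frac{\sqrt{\Omega(Z)}}{\e}\,(z-Z)\,,\qquad
W=\frac{\Omega(z)}{\Omega(Z)}\sim1+\sum_{n\ge1}\e^nW_n(w)\,.
\ee
$W_n$ is a homogeneous polynomial of degree $n$ in $w$ and $\bar w$. Its coefficients are multiples of the quantities $\Omega^{-1-n/2}\pr_Z^a\pr_{\bar Z}^{n-a}\Omega$, to which we assign weight $n$. With $\nabla^2$ the flat Laplacian in $w$, Taubes' equation is
\be
\nabla^2h=W(e^h-1)+4\pi\delta^{(2)}(w)\,. \label{scaled}
\ee

Let $H_0(w)$ be the planar vortex with $\tau=1$, and let $L_0=-\nabla^2+e^{H_0}$. The function $1-e^{H_0}$ is in the Schwartz class ${\cal S}$, so $L_0$ is a compact perturbation of $1-\nabla^2$, as a map from the Sobolev space $W^{2,2}$ to $L^2$. It is injective by positivity, and hence invertible. Moreover $L_0^{-1}$ preserves ${\cal S}$. Indeed, if $L_0u\in{\cal S}$, then all derivatives of $u$ are bounded by elliptic regularity, so $(1-\nabla^2)u=L_0u+(1-e^{H_0})u$ lies in ${\cal S}$.

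Substituting $h=H_0+\e H_1+\e^2H_2+\cdots$ in (\ref{scaled}), we find
\be
L_0H_n=W_n(1-e^{H_0})+e^{H_0}\Pi_n\,. \label{recur}
\ee
Here $\Pi_1=0$, and $\Pi_n$ is a polynomial in the $W_i$ and $H_i$ with $1\le i<n$, each of whose monomials contains at least one $H_i$. By induction, (\ref{recur}) has a unique solution $H_n\in{\cal S}$. This solution has parity $(-1)^n$ under $w\to-w$. It is a polynomial of weight $n$ in the coefficients of the $W_i$, with universal Schwartz functions as coefficients.

Fix $M\ge1$ and a smooth cutoff $0\le\chi\le1$, equal to 1 near zero and of small support. Define on all of $\Sigma$
\be
\ha=\chi(z-Z)\sum_{n=0}^M\e^nH_n(w)\,,\qquad V=e^{\ha}\,,
\ee
and let $R=\tau\Delta\ha+1-V-4\pi\tau\delta_Z$. Both $V$ and $R$ are smooth in $(z,Z)$. Where $\chi\ne1$, $|w|$ is at least of order $1/\e$, so $\ha$ and its derivatives are smaller than any power of $\e$. Where $\chi=1$, the terms of order up to $\e^M$ in $R$ cancel. The Taylor remainder of $W$ is $O(\e^{M+1}|w|^{M+1})$, and it multiplies a rapidly decreasing function, so $R=O(\e^{M+1})$. The same bound holds for derivatives of $R$ in the variables $(w,Z)$. A derivative with respect to $Z$ or $\bar Z$ at fixed $z$ costs at most a factor $1/\e$. Writing $D^a$ for any $a$ such derivatives, we have
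\be
D^aR=O(\e^{M+1-a})\,,\qquad D^aV=O(\e^{-a}) \label{resid}
\ee
uniformly on $\Sigma$.

The error $u=h-\ha$ is smooth and satisfies
\be
-\tau\Delta u+V(e^u-1)=R\,. \label{ueq}
\ee
To estimate it we use a barrier. Choose a smooth, compactly supported $\zeta(w)\ge0$ with $-\nabla^2\zeta\ge2$ for $|w|\le1$. For small $\e$, $\half\le W\le2$ on the support of $\zeta$, and $V$ has a positive lower bound, independent of $\e$, outside the disc $|w|\le1$. So for a large enough fixed constant $C_0$, the function $\psi=C_0+\zeta$ obeys
\be
\left(-\tau\Delta+\tfrac12V\right)\psi\ge1\quad\hbox{on }\Sigma\,. \label{barrier}
\ee
Now $e^s-1\ge\half s$ and $e^{-s}-1\le-\half s$ for $0\le s\le1$. Therefore $\pm\|R\|_\infty\psi$ are a supersolution and a subsolution of (\ref{ueq}) when $\e$ is small. The nonlinearity is increasing in $u$, so the comparison principle gives $u=O(\e^{M+1})$.

It follows that $e^h\ge\half V$, and then (\ref{barrier}) shows that $L^{-1}$ is bounded in the supremum norm, uniformly in $\e$. Applying $D^a$ to (\ref{ueq}) expresses $LD^au$ as $D^aR$ plus terms involving lower derivatives of $u$. Each such term contains a factor $e^u-1$ or a derivative of $u$. By induction and (\ref{resid}),
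\be
D^au=O(\e^{M+1-a})\,. \label{uest}
\ee
If $\Omega$ depends smoothly on a parameter $t$, we may include $\pr_t$ among the derivatives $D$. One need only multiply (\ref{ueq}) beforehand by the ratio of $\Omega$ to its value at $t=0$, which makes the second order part independent of $t$.

We can now find the limit of $b$. Equation (\ref{ueq}) shows that $\nabla^2u=O(\e^{M+1})$ for $|w|\le1$, so the interior gradient estimate gives $\pr_{\bar z}u=O(\e^M)$ at $z=Z$. Since $H_0$ is radial,
\be
b=2\sqrt{\Omega(Z)}\;\pr_{\bar w}H_1(0)+O(\e)\,.
\ee
Apply (\ref{pair}) on the plane with test function $H_1$, and use (\ref{recur}) and (\ref{sum}). This gives
\be
4\pi\,\pr_{\bar w}H_1(0)=-\int W_1\,\pr_{\bar w}F(H_0)\,d^2w
=\pr_{\bar w}W_1\int F(H_0)\,d^2w=2\pi\,\pr_{\bar w}W_1\,.
\ee
As $\pr_{\bar w}W_1=\Omega^{-1/2}\pr_{\bar Z}\log\Omega$, we conclude that
\be
b\to\pr_{\bar Z}\log\Omega\qquad\hbox{as }\tau\to0\,. \label{blimit}
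\ee

Next consider $J_\tau$. We have $dA=\tau W\,d^2w$, and the terms of odd order in $\e$ integrate to zero by parity. Because $M$ is arbitrary, (\ref{uest}) yields an asymptotic expansion, valid in every $C^r$ norm,
\be
J_\tau\sim\sum_{n\ge0}\tau^{n+1}j_n\,,\qquad
j_n=-\frac{1}{4\pi}\sum_{i=0}^{2n}\int W_iH_{2n-i}\,d^2w\,, \label{Jexp}
\ee
where $W_0=1$. By (\ref{sum}), $j_0=\frac32$.

Each $j_n$ is a universal polynomial of weight $2n$ in the coefficients of the $W_i$. It cannot depend on the chart, because $J_\tau$ does not. At a given point, choose a holomorphic coordinate with $\Omega(Z)=1$ and $\pr_Z^a\Omega(Z)=0$ for $1\le a\le2n$. Repeated differentiation of $K\Omega=-2\pr_z\pr_{\bar z}\log\Omega$ expresses each remaining derivative of $\Omega$, of order up to $2n$, as a universal polynomial of the same weight in the components of the tensors $\nabla^aK$, which have weight $a+2$. So $j_n$ is such a polynomial too. Its value is independent of the orthonormal frame, including its orientation, which does not enter (\ref{taubes}). We may therefore average the polynomial over $O(2)$, and Weyl's theorem on orthogonal invariants \cite{Weyl} then expresses it through complete contractions.

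By (\ref{Jexp}), the right hand side of the equation for $\pr_\tau b$ in (\ref{btau}) stays bounded as $\tau\to0$, with all its $Z$-derivatives. Integrating from the initial value (\ref{blimit}) and substituting in (\ref{samols}), we obtain a formula that is exact throughout the range $0<\tau<\frac{A}{4\pi}$,
\be
\frac{\Omega_\tau}{\Omega}=1-\tau K-\tau\,\Delta\int_0^\tau\left(J_s-\frac32s\right)\frac{ds}{s^2}\,. \label{exact}
\ee
Inserting (\ref{Jexp}) proves (\ref{main}), with $Q_n=-j_n/n$. The expansion may also be differentiated with respect to $t$.

This last fact determines the linear terms. Commuting covariant derivatives produces only terms at least quadratic in $K$, so
\be
Q_n=c_n\Delta^{n-1}K+\hbox{nonlinear terms}\,.
\ee
Deform a flat torus by a non-constant Fourier mode $f$, so that $\dot K=\half\lambda f$. By (\ref{main}), the coefficient of $\tau^{n+1}$ in the multiplier is $\half(-1)^nc_n\lambda^{n+1}$. On the other hand, on the undeformed torus $H_n=0$ for $n\ge1$, so $h-\chi H_0$ is smaller than any power of $\tau$. The multiplier (\ref{mult}) therefore has the same expansion as the planar multiplier (\ref{random}). Comparing coefficients and using (\ref{moments}),
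\be
c_n=-\frac{\E[Y^{n+1}]}{2^n(n+1)!}=-\frac{1}{(n+1)!\,(n-1)!}\int_0^\infty\sigma^{n-1}p^2\,d\sigma\,. \label{cn}
\ee
Ricci flow corresponds to $Y=1$, so every $c_n$ is strictly more negative than its Ricci flow counterpart. The first two are
\be
\alpha=-\frac14\E[Y^2]=-\half\int_0^\infty p^2\,d\sigma\,,\qquad
\gamma=-\frac{1}{24}\E[Y^3]=-\frac16\int_0^\infty\sigma p^2\,d\sigma\,,
\ee
and (\ref{Ybounds}) gives the bounds (\ref{bounds}). The numerical estimates of \cite{DDM} satisfy these bounds.

Let $\Omega^{\rm Ric}_\tau$ be the Ricci flow starting from $\Omega$. Differentiating (\ref{ricci}) once shows that its $\tau^2$ coefficient is $-\frac14(\Delta K)\Omega$. Hence
\be
\Omega_\tau-\Omega^{\rm Ric}_\tau=-\frac14{\rm Var}(Y)\,\tau^2\,(\Delta K)\,\Omega+O(\tau^3)\,.
\ee
The two families always agree to first order. They agree to second order if and only if $K$ is constant, and in that case (\ref{main}) shows that they agree to all orders. This includes compact hyperbolic surfaces, where symmetry alone does not determine $\Omega_\tau$.

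\section{Vortex on a deformed sphere}

We now consider the Bradlow limit, beginning on any compact surface. Let $\eta=1-\frac{4\pi\tau}{A}$, which is the mean value of $e^h$. Let $\Theta$ be the multiple of $e^G$ with integral 1. Then
\be
e^h=\eta A\,\frac{\Theta e^v}{\int\Theta e^v\,dA}\,,\qquad \tau\Delta v=e^h-\eta\,, \label{veq}
\ee
where $v$ is smooth and has mean zero. Since $0\le e^h\le1$, the $L^2$ norm of $e^h$ is $O(\eta^{1/2})$. Elliptic estimates give $v=O(\eta^{1/2})$ uniformly. The first equation in (\ref{veq}) then shows that $e^h=O(\eta)$, and the second improves the bound to $v=O(\eta)$. Thus
\be
e^h=\eta A\,\Theta\,(1+O(\eta))\,. \label{bradlow}
\ee

On the round unit sphere, with the vortex at the pole, $\eta=1-\tau$ and $A\Theta=1-\cos\theta$. Equation (\ref{veq}) becomes $\Delta v=-\eta\cos\theta+O(\eta^2)$, so $v=\half\eta\cos\theta+O(\eta^2)$, in agreement with the formal expansion in \cite{Man}. For some constant $c$, therefore,
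\be
e^h=\eta(1-\cos\theta)\left(1+\eta\left(\tfrac12\cos\theta+c\right)\right)+O(\eta^3)\,.
\ee
The only displayed term that is not orthogonal to $P_2(\cos\theta)$ is $-\half\eta^2\cos^2\theta$. The mean value of $\cos^2\theta\,P_2(\cos\theta)$ is $\frac{2}{15}$, so $\widehat B=\frac{1}{15}\eta^2+O(\eta^3)$ for $j=2$. With $\lambda=6$, the multiplier (\ref{mult}) is $m=\frac{7}{15}\eta^2+O(\eta^3)$.

For the round conformal factor $\Omega_0$, the moduli space has conformal factor $(1-\tau)\Omega_0$ \cite{Man}. So {\em if $\Omega=(1+tf)\Omega_0$, with $f$ any $j=2$ harmonic, then to first order in $t$,}
\be
\Omega_\tau=(1-\tau)\left[1+t\left(\frac{7}{15}(1-\tau)+O\left((1-\tau)^2\right)\right)f\right]\Omega_0\,.
\ee
Ricci flow gives $(1-\tau)[1+t(1-\tau)^2f]\Omega_0$ instead \cite{Man}. The moduli space does become round, but more slowly by one power of $1-\tau$. A change of time variable cannot reconcile the two, because the time is fixed by the area.

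\section{Vortex on a torus}

Let $\Sigma$ be any flat torus, with $\Omega=1$ and $z=x+iy$. We may take its periods to be $\ell>0$ and $\nu=\nu_1+i\nu_2$ with $\nu_2>0$, so that $A=\ell\nu_2$. By symmetry $b=0$, so $\Omega_\tau=1$ for all $\tau$. Consider the deformations
\be
f=\cos ky\,,\qquad k=\frac{2\pi n}{\nu_2}\,,\quad n=1,2,\dots\,.
\ee
The multiplier $m(\tau)$ of such a mode is smooth on $0<\tau<\frac{A}{4\pi}$, and it tends to 1 as $\tau\to0$, by section 4.

Its behaviour at the other end of the interval follows from (\ref{bradlow}). For a vortex at the origin, the standard expression for the Green's function in terms of the odd Jacobi theta-function gives
\be
\Theta\ \propto\ e^{-2\pi y^2/A}\left|\,\sum_{l\in\mathbb{Z}}(-1)^l
\exp\left(\frac{i\pi\nu}{\ell}\left(l+\tfrac12\right)^2+\frac{2\pi iz}{\ell}\left(l+\tfrac12\right)\right)\right|^2\,.
\ee
On integrating over $0\le x\le\ell$ the cross terms drop out, leaving a multiple of
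\be
\sum_{l\in\mathbb{Z}}\exp\left(-\frac{2\pi}{A}\left(y+\left(l+\tfrac12\right)\nu_2\right)^2\right)\,.
\ee
This is a periodized Gaussian centred at $y=\half\nu_2$, so
\be
\int\Theta\cos ky\,dA=(-1)^n\,e^{-Ak^2/8\pi}\,.
\ee
From (\ref{mult}) and (\ref{bradlow}) we obtain
\be
m(\tau)=(-1)^{n+1}\left(1+\frac{Ak^2}{4\pi}\right)e^{-Ak^2/8\pi}\,\eta+O(\eta^2)\,.
\ee

For even $n$, therefore, $m$ is negative near the Bradlow limit, and it must vanish at some intermediate value of $\tau$. Where $m<0$, the moduli space is negatively curved at the points where $\Sigma$ is positively curved, and vice versa, to first order in the deformation. This never happens in Ricci flow, whose multiplier is $e^{-\half\tau k^2}$. The signs of the Fourier coefficients of $\Theta$ are those of Abrikosov's vortex lattice \cite{Abr}, and the change of sign of magnetic form factors between low and high fields is familiar in superconductivity; see for example \cite{Dens}. Formula (\ref{mult}) transfers this effect to the metric on $\M$.

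Fix an even $n$, let $\tau_*$ be the first zero of $m$, and let $I=[\tau_1,\tau_*]$ for any $0<\tau_1<\tau_*$. {\em Suppose that for $\tau\in I$, ${\cal F}(\tau,\cdot)$ is a map from a $C^r$ neighbourhood of the flat metric to $L^1(\Sigma)$, for some finite $r$, and that
\be
\|{\cal F}(\tau,\Omega)-{\cal F}(\tau,1)\|_{L^1}\le C\,\|\Omega-1\|_{C^r} \label{lip}
\ee
with $C$ independent of $\tau\in I$. Then the equation
\be
\pr_\tau\Omega_\tau={\cal F}(\tau,\Omega_\tau) \label{flow}
\ee
cannot hold on $I$ for all the initial metrics $\Omega=1+tf$ with $|t|$ small.}

To see this, assume that it does hold. The case $t=0$ shows that ${\cal F}(\tau,1)=0$. By smooth dependence on $(t,\tau,Z)$,
\be
\Omega_\tau=1+t\,m(\tau)f+O(t^2)\,,\qquad \pr_\tau\Omega_\tau=t\,m'(\tau)f+O(t^2)
\ee
in $C^r$, uniformly on $I$. Substitute these in (\ref{flow}), apply (\ref{lip}), divide by $|t|$ and let $t\to0$. The result is
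\be
|m'(\tau)|\,\|f\|_{L^1}\le C\,|m(\tau)|\,\|f\|_{C^r}\,.
\ee
Since $m(\tau_*)=0$, Gronwall's inequality forces $m=0$ throughout $I$. This contradicts the choice of $\tau_*$ as the first zero.

Condition (\ref{lip}) is satisfied by every differential expression of finite order that depends smoothly on $\tau$, the metric and its derivatives. So the argument excludes Ricci flow with any smooth reparametrisation of time, and all its modifications by finitely many curvature terms. It also excludes nonlocal equations obeying (\ref{lip}), for example those built smoothly from Green's functions or heat kernels of the current metric. It does not help to let ${\cal F}$ depend on the area and conformal class of $\Sigma$, since these are the same for all $t$. There is no conflict with the exact formula (\ref{exact}), because $J_s$ is computed from the original metric rather than from the current one.

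\section{Conclusion}

We have shown that the one-vortex metric on any compact surface has a universal expansion in $\tau$ to all orders. It agrees with Ricci flow at first order, and differs at second order unless the curvature is constant. Its linear terms are those of Ricci flow averaged over a random time, whose distribution is fixed by the planar vortex. Near the Bradlow limit, a deformed sphere becomes round more slowly than in Ricci flow. On a torus some deformations are reversed, and this rules out any first order evolution equation satisfying (\ref{lip}).

Some questions remain. The nonlinear coefficients, starting with $\beta$, are determined by (\ref{recur}) and (\ref{Jexp}), but we have not reduced them to integrals of $p$. Our obstruction to an evolution equation is specific to genus one, and it would be interesting to know whether there is a similar one on other surfaces. It also arises at first order in the deformation. We do not know whether two different surfaces can have exactly the same moduli space metric at the same value of $\tau$.

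\end{document}
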